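\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf Sharp bounds on inelastic nuclear screening for different secondaries\\
in $p$+A collisions, with Pomeron loops to all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We bound the screening of inclusive spectra in $p$+A collisions in Reggeon
theory with zero Pomeron slope, for a class of Pomeron interactions with
infinitely many free vertices and with all loops included. We prove that the
screening factor $S$ is a convex function of the nuclear thickness $T$, and that
$1+FT\le S\le 2FT/(1-e^{-2FT})$, where $F$ is fixed by forward diffraction. The
Schwimmer and eikonal formulas, used so far as alternative models, are therefore
the best possible bounds on the full sum of diagrams. Given $F$, they determine
the screening in $p$+Pb collisions at 5~TeV to $\pm7\%$. Given the screening on
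lead, that on oxygen is determined to better than $\pm2\%$. We also prove that
the screening decreases with the transverse mass of the secondary, and we bound
this decrease.
\end{abstract}

\section{Introduction}

Without inelastic screening, the midrapidity density of secondaries in a $p$+A
collision would exceed that in $pp$ by the mean number $\langle\nu\rangle$ of
struck nucleons. For lead at the LHC the measured ratio is roughly half as large.

Arakelyan, Merino, Shabelski and Shuvaev~\cite{AMSS} described this effect in
the Quark-Gluon String Model (QGSM) by limiting the number of cut Pomerons to
$n_{max}=21$. They found a screening factor slightly above 2, nearly the same
for all hadrons from $\pi$ to $\Omega$, and attributed it to Pomeron
interactions. However, $n_{max}$ was normalized to the $p$+Pb multiplicity
itself, and the same cutoff was assumed for every species. The diagrams were not
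summed, because their vertices are unknown.

Other treatments meet the same obstacle. Double scattering is fixed by
diffraction~\cite{Gribov}, but the higher terms are modelled. The usual choices
are the Schwimmer sum of fan diagrams~\cite{Schw,CKT,CF} and the eikonal formula,
and their difference serves as an estimate of the
uncertainty~\cite{ACKLS}. Alternatively, one postulates a distribution of cross
sections~\cite{GS}; see~\cite{PG} for a recent review. Pomeron loops have been
included through partial resummations~\cite{BT}, or numerically for chosen
vertices~\cite{Ost,BKV}. To our knowledge, none of these approaches shows how
far the answer can move when the vertices are changed.

In this paper we answer that question for the theories defined in Section~2.
They contain the Schwimmer model, its extension by Pomeron loops, and models with
infinitely many vertices. In Section~3 we prove optimal two-sided bounds that
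hold for all of them, at every energy and nuclear thickness. The upper bound on
the screening is an elementary consequence of Jensen's inequality. The new
results are the convexity in thickness, the lower bound, and the resulting
relations between nuclei, together with limits on the species dependence.
Section~4 compares them with~\cite{AMSS} and with LHC data.

\section{Inclusive spectra with interacting Pomerons}

We use the standard approximations of~\cite{Schw,CKT,ACKLS}. The Pomeron slope
and real part are neglected, the nucleons scatter coherently and independently,
and the observed hadron is emitted from a cut Pomeron line. Energy-conservation
corrections and final-state interactions are omitted.

By the AGK cancellation~\cite{AGK}, the inclusive cross section of a hadron $h$
is then the product of an emission vertex and two fully dressed amplitudes. One
joins the emitting Pomeron to the projectile and the other joins it to the
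target~\cite{ACKLS,BKKMR}. Only the second differs between $pp$ and $p$+A
collisions. It spans the rapidity interval
\begin{equation}\label{Y}
Y=\ln(\sqrt{s}/m_T)+y-y_{min},
\end{equation}
where $m_T$ and $y$ are the transverse mass and c.m.\ rapidity of $h$, and
$y_{min}$ is a constant.

We write this amplitude in the parton representation of Reggeon
theory~\cite{GrS,Bor,BKKMR}. The cascade starts with one parton. Per unit
rapidity, the parton number changes from $n$ to $n+1$ at rate $\lambda_n$, and
to $n-1$ at rate $\mu_n$. A state of $n$ partons is a diffraction
eigenstate~\cite{GW}, with total cross section $2x_n$ on a nucleon. All three
sequences are nonnegative and vanish at $n=0$, and $x_1>0$. We assume only that
\begin{equation}\label{class}
\lambda_n\ \hbox{is concave},\qquad \mu_n\ \hbox{is convex},\qquad
x_n\ \hbox{is concave and nondecreasing}.
\end{equation}
In words, crowding may hinder splitting and favour merging, and partons may
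shadow one another. For example, a parton--nucleon profile $0\le\tau(b)\le1$ gives
$x_n=\int d^2b\,t_n(b)$ with $t_n=1-(1-\tau)^n$, which is concave in $n$.

The basic case is $\lambda_n=\lambda n$, $\mu_n=\mu n+\kappa n(n-1)$. The
amplitude $\Phi=\langle1-(1-\gamma)^n\rangle$ then obeys
\begin{equation}
\partial_Y\Phi=(\Delta\gamma-\lambda\gamma^2)\,\partial_\gamma\Phi
+\kappa(\gamma-\gamma^2)\,\partial_\gamma^2\Phi,\qquad \Delta=\lambda-\mu .
\end{equation}
This equation sums all diagrams with $1\to2$, $2\to1$ and $2\to2$ Pomeron
vertices, with any number of loops. The Schwimmer model is the case $\kappa=0$.
Conditions~(\ref{class}) also admit the saturating rate
$\lambda_n\propto1-e^{-cn}$ of~\cite{MS}, which generates infinitely many
vertices.

Let $T(b)$ be the nuclear thickness, with $\int d^2b\,T=A$. The amplitude on the
nucleus is $\langle1-e^{-Tx_n}\rangle$, where the average is over the cascade at
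rapidity $Y$. The local and minimum-bias screening factors are
\begin{equation}\label{S}
S(T)=\frac{T\langle x_n\rangle}{\langle1-e^{-Tx_n}\rangle},\qquad
\frac1{S_A}=\frac1A\int d^2b\,\frac{T(b)}{S(T(b))},
\end{equation}
and the ratio of the inclusive densities is
\begin{equation}
r=\frac{(dn/dy)_{pA}}{(dn/dy)_{pp}}=\frac{\langle\nu\rangle}{S_A},\qquad
\langle\nu\rangle=\frac{A\,\sigma^{pp}_{inel}}{\sigma^{pA}_{prod}} .
\end{equation}
At small thickness $S=1+FT+O(T^2)$, with
\begin{equation}\label{F}
F=\frac{\langle x_n^2\rangle}{2\langle x_n\rangle}
=\frac{4\pi}{\sigma_{tot}}\,\frac{d\sigma_{diff}}{dt}\bigg|_{t=0}.
\end{equation}
This is Gribov's relation~\cite{Gribov}. The cross sections are those of the
cascade on one nucleon, summed over all diffractive states, including the
elastic one.

\section{Bounds on inelastic screening in $p$+A collisions}

Our main result is the following.

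\medskip\noindent
{\bf Theorem.} {\it Under conditions~(\ref{class}), at every $Y$, the function
$S(T)$ is convex, and}
\begin{equation}\label{main}
S^{Sch}\equiv1+FT\ \le\ S(T)\ \le\ \frac{2FT}{1-e^{-2FT}}\equiv S^{eik}.
\end{equation}
{\it Neither bound can be improved at given $F$ and $T$.}
\medskip

The lower bound needs dynamical information. For an arbitrary distribution of
cross sections, a rare and very opaque state could supply all of $F$ while
leaving $S(T)$ arbitrarily close to 1. We first show that the cascade cannot
produce such a tail.

\subsection{The distribution of partons}

Let $G_k$ be the probability that $n\ge k$. We claim that this sequence is
log-concave for $k\ge1$ at every $Y$:
\begin{equation}\label{lc}
G_n^2\ge G_{n-1}G_{n+1},\qquad n\ge2 .
\end{equation}
This holds at $Y=0$. We check that splitting and merging each preserve it.

Consider a step in which $k\to k+1$ with probability $\beta_k$, where $\beta_k$
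is concave and $\beta_0=0$. The new tail probabilities are
$$H_k=(1-\beta_{k-1})G_k+\beta_{k-1}G_{k-1}.$$
Fix $n\ge2$. If $G_n=0$, then $H_{n+1}=0$ and there is nothing to prove.
Otherwise put $\rho=G_n/G_{n-1}\le1$. By~(\ref{lc}), $G_k\le G_n\rho^{k-n}$ for
all $k\ge1$, with equality at $k=n-1$ and $k=n$. Therefore
\begin{equation}\label{tangent}
H_k\le G_n\rho^{k-n}B_k,\qquad B_k=1+\beta_{k-1}(\rho^{-1}-1),
\end{equation}
with equality at $k=n$. The sequence $B_k$ is nonnegative and concave, so
$B_{n-1}B_{n+1}\le B_n^2$. Hence $H_{n-1}H_{n+1}\le H_n^2$.

Next consider a step in which $k\to k-1$ with probability $\delta_k$, where
$\delta_k$ is convex. Now
$$H_k=(1-\delta_k)G_k+\delta_kG_{k+1}.$$
If $G_{n+1}=0$, then again $H_{n+1}=0$. Otherwise put $\rho=G_{n+1}/G_n$. The
inequality in~(\ref{tangent}) holds with $B_k=1-\delta_k(1-\rho)$, with equality
at $k=n$. This $B_k$ is also nonnegative and concave, and the same conclusion
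follows.

To pass to continuous rapidity, replace $\lambda_n$ by $\min(\lambda_n,N-n)$.
This rate is concave on $0\le n\le N$ and confines the cascade to that range.
Alternate the two steps with $\beta_k=\epsilon\lambda_k$ and
$\delta_k=\epsilon\mu_k$. By the Lie product formula for finite matrices,
$Y/\epsilon$ such pairs converge to the evolution over $Y$ as $\epsilon\to0$.

Finally let $N\to\infty$. Concavity gives $\lambda_n\le\lambda_1n$, so the rates
are unchanged for $n\le N/(1+\lambda_1)$. The cascade is also dominated by a
linear pure-birth process, so the probability of leaving this range before $Y$
tends to zero. This proves~(\ref{lc}). The same domination, with $x_n\le nx_1$,
shows that all moments of $x_n$ are finite.

\subsection{Convexity in the nuclear thickness}

The increments $d_n=x_n-x_{n-1}$ are nonincreasing. We may take them all
positive. Indeed, if $x_n$ is constant for $n\ge n_0$, replacing $n$ by
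$\min(n,n_0)$ preserves both $S$ and~(\ref{lc}), and the later $x_n$ become
irrelevant.

Let $G(z)$ be the probability that $x_n>z$. It equals $G_n$ on the cell
$x_{n-1}\le z<x_n$. Integration by parts in~(\ref{S}) gives
\begin{equation}\label{laplace}
\frac1{S(T)}=\frac1{\langle x_n\rangle}\int_0^\infty dz\,e^{-Tz}G(z).
\end{equation}
If $G(z)$ were log-concave, convexity of $S$ would follow from the classical
moment inequalities for distributions with increasing hazard rate~\cite{BMP}.
Our $G(z)$ is a staircase, so a separate argument is needed.

Fix $T>0$. Let a bar denote the average over $z$ with weight $e^{-Tz}G(z)$, and
where $G(z)>0$ define
$$L(z)=\int_0^\infty d\xi\,e^{-T\xi}\,\frac{G(z+\xi)}{G(z)} .$$
Exchanging the order of integration gives $\overline L=\overline z$ and
$\overline{zL}=\overline{z^2}/2$. Differentiating~(\ref{laplace}) twice, we find
\begin{equation}\label{cov}
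S''=S\,\big(2\,\overline z^{\,2}-\overline{z^2}\big)
=-2S\,\big(\overline{zL}-\overline z\,\overline L\big).
\end{equation}
We must show that the covariance of $z$ and $L$ is not positive.

In cell $n$ write $z=x_n-\zeta$, with $0<\zeta\le d_n$. Then
\begin{equation}
L=\frac1T-\Big(\frac1T-K_n\Big)e^{-T\zeta},\qquad
K_n=\int_0^\infty d\xi\,e^{-T\xi}\,\frac{G(x_n+\xi)}{G_n}\le\frac1T .
\end{equation}
So $L$ is nonincreasing in $z$ within each cell.

The sequence $K_n$ is nonincreasing. To see this, note that
$G(x_n+\xi)=G_{n+j}$, where $j$ is the least integer with $x_{n+j}-x_n>\xi$. If
there is none, take $j=\infty$ and $G_\infty=0$. By concavity of $x_n$, this $j$
does not decrease with $n$. The ratio $G_{n+j}/G_n$ is nonincreasing in $j$ and,
by~(\ref{lc}), also in $n$. The integrand of $K_n$ is thus nonincreasing in $n$.

Within a cell the weight is proportional to $e^{T\zeta}$, so the mean of $L$
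over cell $n$ is
\begin{equation}
M_n=\frac1T-\Big(\frac1T-K_n\Big)\frac{Td_n}{e^{Td_n}-1}.
\end{equation}
Both factors in the last term are nonnegative and nondecreasing in $n$. Hence
$M_n$ is nonincreasing, while the cell mean of $z$ increases.

The covariance in~(\ref{cov}) is the average of the covariances within the cells
plus the covariance of the cell means. Each pairs an increasing quantity with a
nonincreasing one, so none is positive. Therefore $S''\ge0$. A convex function
lies above its tangent at $T=0$, which is the lower bound in~(\ref{main}).

For the upper bound, put $\varphi(v)=(1-e^{-v})/v=\int_0^1e^{-v\xi}d\xi$, which
is convex. Jensen's inequality with the weight $x_n/\langle x_n\rangle$ gives
$$\frac1S=\frac{\langle x_n\varphi(Tx_n)\rangle}{\langle x_n\rangle}
\ge\varphi(2FT).$$
Equality holds when $x_n=x_1$ for all $n\ge1$.

To see that the lower bound is sharp, take $\lambda_n=\lambda n$, $\mu_n=0$ and
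$x_n=gn$. The distribution of $n$ is geometric with mean $\bar n=e^{\lambda Y}$,
so
$$F=g\Big(\bar n-\frac12\Big),\qquad
S=\frac{gT}{1-e^{-gT}}+(\bar n-1)gT .$$
This tends to $1+FT$ as $g\to0$ at fixed $F$. The theorem is proved.

\medskip
Thus, at a fixed diffractive cross section, no loop correction in this class can
bring the screening below the Schwimmer value. The limit $T\to0$
of~(\ref{cov}), together with the Cauchy--Schwarz inequality, also bounds the
triple-scattering term:
$$1\le\frac{\langle x_n\rangle\langle x_n^3\rangle}{\langle x_n^2\rangle^2}
\le\frac32 .$$

The optical approximation in~(\ref{S}) can be removed. For finite $A$ and finite
nucleon size the amplitude is $\langle1-(1-X_n)^A\rangle$, where
$X_n=A^{-1}\int d^2b'\,T(b-b')\,t_n(b')$ is again concave in $n$. With
$\omega=\langle X_n^2\rangle/\langle X_n\rangle$, at each impact parameter
\begin{equation}\label{finite}
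1+\frac{A-1}{2}\,\omega\ \le\
\frac{A\langle X_n\rangle}{\langle1-(1-X_n)^A\rangle}\ \le\
\frac{A\omega}{1-(1-\omega)^A}.
\end{equation}
For the left inequality, write~(\ref{laplace}) for $X_n$ with $(1-z)^{A-1}$ in
place of $e^{-Tz}$, use $(1-z)^{A-1}\le e^{-(A-1)z}$, and apply the theorem. The
right one is Jensen's inequality for the convex function
$\sum_{j=0}^{A-1}(1-X)^j$.

The restriction to one new parton per splitting cannot be removed. Suppose each
parton splits directly into three, and $x_n=gn$. Then
$u=\langle e^{-Tgn}\rangle$ obeys $\partial_Yu=\lambda(u^3-u)$. For $g\to0$ at
fixed $v=Tge^{2\lambda Y}$ one finds $u=(1+2v)^{-1/2}$ and
$S=(1+2v+\sqrt{1+2v})/2$, which is concave. So the theorem does not cover
schemes with direct $1\to3$ and higher splittings, such as~\cite{Ost}.

\subsection{From one nucleus to another}

Convexity allows us to eliminate $F$ as well. Write
$1/S_A=\int dT\,w_A(T)/S(T)$, where $w_A\,dT$ is the fraction of nucleons located
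at thickness $T$. Call a nucleus $B$ thinner than $A$ if $w_B=q\,w_A$ with
$q(T)$ nonincreasing. Let $F_S$ and $F_E$ be the values of $F$ for which the
Schwimmer and eikonal formulas, respectively, reproduce a given $S_A$.

{\it For every thinner nucleus, at the same $Y$,}
\begin{equation}\label{AB}
S_B^{eik}(F_E)\ \le\ S_B\ \le\ S_B^{Sch}(F_S).
\end{equation}

To prove the right inequality, put $D=1/S-1/(1+F_ST)$, so that
$\int w_AD\,dT=0$. The sign of $D$ is that of $1+F_ST-S(T)$, a concave function
that vanishes at $T=0$. Hence $D\ge0$ below some $T_*$ and $D\le0$ above it. If
$D$ does not change sign within the range of $w_A$, it vanishes there and
equality holds. Otherwise
\begin{equation}\label{cross}
\int w_BD\,dT=\int w_A\,[q(T)-q(T_*)]\,D\,dT\ge0 ,
\end{equation}
which is the claim.

For the left inequality, put $D=1/S-\varphi(2F_ET)$. From~(\ref{laplace}),
$$D=T\int_0^\infty dz\,e^{-Tz}Q(z),\qquad
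Q(z)=\int_0^z\frac{G(\xi)\,d\xi}{\langle x_n\rangle}
-\min\Big(\frac z{2F_E},1\Big).$$
The function $Q$ vanishes at zero, is concave up to $2F_E$, and is nonpositive
from there on. So $Q\ge0$ below some $z_*$ and $Q\le0$ above it. It follows that
$e^{Tz_*}D/T=\int e^{T(z_*-z)}Q\,dz$ is nondecreasing in $T$. Thus $D$ can change
sign only from negative to positive, and the inequality in~(\ref{cross}) is
reversed. The two extremal cascades of Section~3.2 show that~(\ref{AB}) is sharp.

\subsection{Different secondaries}

The emission vertex cancels in $r$, so the species enters only through $m_T$
in~(\ref{Y}). A decrease of screening with $m_T$ was found in the Schwimmer model
in~\cite{ACKLS}. {\it For the whole class~(\ref{class}),}
\begin{equation}\label{dY}
0\ \le\ \frac{\partial\ln S}{\partial Y}\ \le\ \Delta_{\rm eff}+\mu_1,\qquad
\Delta_{\rm eff}=\frac{d\ln\langle x_n\rangle}{dY}.
\end{equation}

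Let $P_{kn}(Y)$ be the probability of evolving from $k$ to $n$ partons. Put
$f_n=1-e^{-Tx_n}$, $u_k=\sum_nP_{kn}f_n$ and $v_k=\sum_nP_{kn}x_n$, so that
$S=Tv_1/u_1$. The backward equation reads
$u_1'=\lambda_1(u_2-u_1)-\mu_1u_1$, and likewise for $v_1$. Hence
$$\frac{\partial\ln S}{\partial Y}
=\lambda_1\Big(\frac{v_2}{v_1}-\frac{u_2}{u_1}\Big)
=\frac{\lambda_1}{u_1v_1}\sum_{n<k}(P_{1n}P_{2k}-P_{1k}P_{2n})(f_nx_k-f_kx_n).$$
The first bracket in the sum is nonnegative by the Karlin--McGregor theorem,
which states that all minors of the transition matrix of a birth and death
process are nonnegative~\cite{KM}. The second is nonnegative because $f_n/x_n$
is nonincreasing. This proves the left inequality.

Two cascades started from one and from two partons cannot cross without meeting,
and they can be made to coincide once they meet. Thus $u_2\ge u_1$ and
$u_1'\ge-\mu_1u_1$, which proves the right inequality.

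Both bounds are independent of $T$, so they also hold for $S_A$. The screening
therefore cannot fall with energy, and heavier secondaries are never screened
more than lighter ones.

If a lone parton cannot disappear ($\mu_1=0$, as in dipole cascades), the upper
bound contains only a measured quantity. At midrapidity
$d\sigma^{pp}/dy\propto\langle x_n\rangle^2\propto s^{\Delta_{\rm eff}}$, with
$\Delta_{\rm eff}\simeq0.2$~\cite{CF}. For a hadron $h$ heavier than the pion,
\begin{equation}\label{mT}
1\le r_h/r_\pi\le(m_{T,h}/m_{T,\pi})^{\Delta_{\rm eff}},
\end{equation}
where $\Delta_{\rm eff}$ is averaged over the interval between the two values
of $Y$.

\section{Screening of different secondaries at LHC energies}

The numbers in this section are evaluations of closed formulas. The quoted
intervals cover the dependence on the unknown vertices. They do not include the
errors of the inputs or of the approximations of Section~2.

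We treat lead as a uniform sphere of radius 7.1~fm. Then $w_{Pb}=3T^2/T_0^3$ for
$T\le T_0=1.97$~fm$^{-2}$. With $a=FT_0$ and $c=2a$,
\begin{equation}
\frac1{S^{Sch}_{Pb}}=\frac3{a^3}\Big[\frac{a^2}2-a+\ln(1+a)\Big],\qquad
\frac1{S^{eik}_{Pb}}=\frac3c\Big[\frac12-\frac{1-(1+c)e^{-c}}{c^2}\Big].
\end{equation}
For $F$ we take the estimate that Capella and Ferreiro obtained from high-mass
diffraction before the $p$+Pb run~\cite{CF}:
\begin{equation}\label{CF}
F=\frac C\Delta\Big[\big(\sqrt s/m_T\big)^{\Delta}-e^{\Delta y_{min}}\Big],
\end{equation}
with $C=0.03$~fm$^2$, $\Delta=0.19$ and, for lead, $y_{min}=2.70$. This is an
extrapolation in energy, and it is not part of the theorem. The results are
shown in Table~1.

\begin{center}
\begin{tabular}{|c||c|c||c|c||c|c|}\hline
particle & $m_T$, GeV & $F$, fm$^2$ & $S_{Pb}$ & $r$ & $r$, QGSM & $r$, data\\
\hline\hline
$\pi$    & 0.49 & 0.65 & 1.92--2.19 & 3.56--4.05 & 3.70 & \\ \hline
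$K$      & 0.9  & 0.55 & 1.78--1.98 & 3.94--4.37 & 3.69 & \\ \hline
$p$      & 1.3  & 0.49 & 1.71--1.87 & 4.17--4.57 & 3.63 & \\ \hline
$\Xi$    & 1.8  & 0.45 & 1.64--1.78 & 4.38--4.75 & 3.70 & $5.3\pm0.6$\\ \hline
$\Omega$ & 2.2  & 0.42 & 1.61--1.73 & 4.51--4.86 & 3.57 & $6.7\pm1.2$\\ \hline
\end{tabular}
\end{center}
Table~1: {\footnotesize The bounds~(\ref{main}) for $p$+Pb collisions at
$\sqrt{s_{NN}}=5.02$~TeV and $y=0$, for typical transverse masses. The QGSM
column and the value $\langle\nu\rangle=7.8$ are from~\cite{AMSS}. The last
column is formed from~\cite{ApPb,App}.}
\medskip

For pions the interval has a half-width below 7\%. It contains the value
$7.8/3.70=2.11$ that was obtained in~\cite{AMSS} by adjusting $n_{max}$.

This agreement depends on the normalization. The later cross sections
$\sigma^{pp}_{inel}=67.6$~mb and $\sigma^{pPb}=2.06$~b~\cite{xs} give
$\langle\nu\rangle=6.8$. The charged density is 16.81 in $p$+Pb~\cite{Ach}, and
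about 4.3 in inelastic $pp$ collisions (the 7~TeV value~\cite{Appch} scaled as
$s^{0.1}$). These inputs give $S_{Pb}\simeq1.75$. With one effective $m_T$,
the bounds~(\ref{main}) then require $F$ between 0.43 and 0.53~fm$^2$, which is
20--35\% below the pion value from~(\ref{CF}).

For hyperons we average the ALICE $p$+Pb yields~\cite{ApPb} over the multiplicity
classes, treating the systematic errors as fully correlated. This gives
$dn/dy=0.083\pm0.007$ for $\Xi^-+\overline\Xi^+$ and $0.0090\pm0.0012$ for
$\Omega^-+\overline\Omega^+$. The inelastic $pp$ yields at 7~TeV are 0.0158 and
0.00135~\cite{App}. A reference at 5~TeV would raise the ratios in Table~1 by
about 7\%.

Both ratios exceed the species-independent prediction of~\cite{AMSS} by more than
two standard deviations, in the direction required by~(\ref{dY}). A dependence
on the species is therefore not in itself evidence for final-state interactions.
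Its size is limited, however. Table~1 gives $r_\Omega/r_\pi\le1.37$, and for
$\mu_1=0$ the bound~(\ref{mT}) gives 1.35 without using $F$. The measured ratio
of $r_\Omega$ to the charged-particle value is $1.7\pm0.3$. If this central value
persists with smaller errors, no choice of vertices in~(\ref{class}) consistent
with these inputs can explain it. A flavour-dependent mechanism, such as colour
ropes~\cite{Bier}, would be needed.

Finally we apply~(\ref{AB}) to oxygen. A Gaussian density of r.m.s.\ radius
2.70~fm gives $w_O=1/T_0$ for $T\le T_0=1.05$~fm$^{-2}$. The ratio $w_O/w_{Pb}$ is
nonincreasing, as required, and
$$\frac1{S^{Sch}_O}=\frac{\ln(1+a)}a,\qquad
\frac1{S^{eik}_O}=\frac1c\int_0^c\varphi(v)\,dv .$$
Table~2 gives the result for both normalizations of $S_{Pb}$.

\begin{center}
\begin{tabular}{|c||c|c||c|}\hline
$S_{Pb}$ (input) & $F_E$, fm$^2$ & $F_S$, fm$^2$ & $S_O$\\ \hline\hline
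1.75 & 0.434 & 0.525 & 1.23--1.26\\ \hline
2.11 & 0.611 & 0.784 & 1.33--1.37\\ \hline
\end{tabular}
\end{center}
Table~2: {\footnotesize The bounds~(\ref{AB}) on the screening factor for oxygen,
given that for lead at the same energy. No diffractive input is used.}
\medskip

By factorization, the minimum-bias screening factor in O+O collisions is $S_O^2$.
With the first row of Table~2 and a Glauber estimate of 12.8 binary collisions
($\sigma^{OO}\simeq1.36$~b), one expects $dn_{ch}/d\eta\simeq35$--37 at
5.36~TeV. This is about 14\% below the CMS value $41.8\pm1.1$~\cite{COO}. We have
not evaluated the finite-$A$ and nucleon-size corrections of~(\ref{finite}),
which matter for oxygen. The bound~(\ref{AB}) does show that the difference
cannot be removed by adjusting the vertices within~(\ref{class}).

\section{Conclusion}

In Reggeon theory with zero slope, concave splitting rates and convex merging
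rates, the inelastic screening factor is a convex function of the nuclear
thickness. The sum of all enhanced diagrams, loops included, lies between the
Schwimmer and eikonal expressions, and both limits are sharp.

This replaces the fitted cutoff $n_{max}$ by one diffractive quantity. At LHC
energy the remaining freedom in the vertices changes the screening on lead by at
most $\pm7\%$. Once lead is known, it changes the screening on oxygen by less
than $\pm2\%$. The assumed independence of the species is replaced by the
ordering and the limit in~(\ref{dY}).

Whether convexity survives transverse diffusion of the partons remains open. It
fails for direct splitting into three partons, so the curvature of $S(T)$ carries
information about the Pomeron vertices that double scattering alone does not.

\end{document}
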